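\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The best symmetric log-concave noise]{Uniform noise is the best symmetric log-concave noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among all symmetric log-concave noises of a given variance, the uniform
noise is the unique one that maximizes the capacity of the additive noise channel with
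an average power constraint. This holds at every signal-to-noise ratio and answers a
question of Madiman, Nayar and Tkocz. Together with Shannon's theorem that Gaussian
noise is the worst, it determines the exact range of capacities in this class. One
consequence is that the capacity is always less than $\frac{\pi}{6}\sqrt{\mathrm{SNR}}$
nats per channel use, where the constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Shannon \cite{Sha48} that no additive noise of a given power
hinders communication more than the Gaussian one. To be precise, write
$h(Y)=-\int f\log f$ for the entropy of a random variable $Y$ with density $f$
(logarithms are natural). The channel with additive noise $N$ and power budget $P>0$ has
capacity
\[
C_P(N)=\sup_{\E X^2\le P} I(X;X+N)=\sup_{\E X^2\le P} h(X+N)-h(N),
\]
where $X$ is independent of $N$. If $N$ has variance $\sigma^2$, then
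$C_P(N)\ge\frac12\log(1+P/\sigma^2)$, with equality for Gaussian $N$.

In the opposite direction some assumption on the shape of the noise is needed, since the
capacity is unbounded even over symmetric unimodal noises of unit variance. A natural
class is that of \emph{symmetric log-concave} noises, whose densities are $e^{-V}$ with
$V:\R\to\R\cup\{\infty\}$ even and convex. Madiman, Nayar and Tkocz \cite{MNT21} proved
that the uniform distribution has the least entropy for a given variance in this class.
Combining this with a bound of Shannon and Ihara \cite{Sha48,Iha78}, they obtained
\begin{equation}\label{eq:MNT}
C_P(N)\le \frac12\log\Big(1+\frac{P}{\sigma^2}\Big)+\frac12\log\frac{\pi e}{6}.
\end{equation}
They observed that this argument cannot identify the noise of largest capacity, and asked
which noise it is \cite[Question 1]{MNT21}. The question was raised again by Zhang
\cite{Zha26}, who recently computed the capacity for uniform noise. Our main result
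answers it.

\begin{theorem}\label{thm:main}
Let $N$ be a symmetric log-concave random variable, and let $N_*$ be uniformly
distributed on a symmetric interval, with the same variance as $N$. Then for every $P>0$,
\[
C_P(N)\le C_P(N_*),
\]
with equality if and only if $N$ is uniform.
\end{theorem}

Zhang's formula, in the form derived in Section~\ref{sec:cap}, turns this into the
explicit two-sided estimate
\begin{equation}\label{eq:sandwich}
\frac12\log\Big(1+\frac{P}{\sigma^2}\Big)\le C_P(N)\le
\min_{\lambda>0}\bigg\{\frac{\lambda P}{12\sigma^2}+\frac{\pi^2}{12\lambda}
+\sum_{m=1}^\infty\log\big(1-e^{-2\lambda m}\big)\bigg\},
\end{equation}
in which both bounds are attained for every $P$. Since
$C_P(N_*)-C_P(N)\to h(N)-h(N_*)$ as $P\to\infty$, the variance--entropy inequality of
\cite{MNT21} is the limiting case of Theorem~\ref{thm:main} at infinite power.

Bounds like \eqref{eq:MNT} were found for log-concave noise without symmetry by
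Marsiglietti and Kostina \cite{MK18} and, with the best constant, by Melbourne, Nayar and
Roberto \cite{MNR23}. All of them use only the variance and the entropy of the noise.
They are tight only as $P\to\infty$, and they do not even tend to zero with $P$.

Our proof begins as in \cite{MNT21}. The method of degrees of freedom of Fradelizi and
Gu\'edon \cite{FG06} reduces the problem to densities that are first flat, then
exponential, then zero. The obstacle, noted in \cite{MNT21}, is that we cannot compute
the capacities of these noises. Instead we prove two upper bounds that become equalities
for uniform noise at every power. One is effective at high power and the other at low
power, and we show that, together with Shannon's bound, they leave no power uncovered.

In Section~\ref{sec:cap} we collect facts about the uniform channel and draw consequences
of Theorem~\ref{thm:main}. Section~\ref{sec:dual} contains the two new upper bounds, and
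Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. Section~\ref{sec:disc} lists
some questions that we leave open.

\section{The uniform channel and capacity bounds}\label{sec:cap}

\subsection{The capacity of the uniform channel}

By scaling we may fix the noise variance to be $\frac1{12}$. Let $U$ be uniform on
$[-\frac12,\frac12]$ and write $c(P)=C_P(U)$. For $\lambda>0$ put
\[
W_\lambda(y)=\log\sum_{k\in\Z}e^{-\lambda k^2-2\lambda ky},\qquad
\Psi(\lambda)=\int_{-1/2}^{1/2}W_\lambda(y)\dd y .
\]
The function $W_\lambda$ is even and convex, and
$W_\lambda(y)-\lambda y^2=\log\sum_k e^{-\lambda(y+k)^2}$ has period $1$. Hence
$W_\lambda''$ is nonnegative and $1$-periodic, its integral over a period is $2\lambda$,
and
\begin{equation}\label{eq:W}
\sum_{k\in\Z}e^{-W_\lambda(y+k)}=1,\qquad \E W_\lambda(x+U)=\lambda x^2+\Psi(\lambda).
\end{equation}
In particular $e^{-W_\lambda}$ is a probability density. In this notation Zhang's result
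reads as follows.

\begin{theorem}[\cite{Zha26}]\label{thm:zhang}
The equation $P=-\Psi'(\lambda)$ defines a decreasing bijection between
$\lambda\in(0,\infty)$ and $P\in(0,\infty)$. For corresponding values,
$c(P)=\lambda P+\Psi(\lambda)$, and the optimal output density is $e^{-W_\lambda}$.
\end{theorem}

\emph{From now on, $P$ and $\lambda$ are always related in this way.} Thus large
$\lambda$ means low power. We also write
\[
\Delta(P)=\tfrac12\log\big(2\pi e(P+\tfrac1{12})\big)-c(P)\ge0 .
\]

\begin{lemma}\label{lm:uniform}
We have
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=\frac{\pi^2}{12\lambda}+\sum_{m\ge1}\log(1-e^{-2\lambda m}),\qquad
\lambda P=\frac{\pi^2}{12\lambda}-\sum_{m\ge1}\frac{2\lambda m}{e^{2\lambda m}-1}.
\end{equation}
Moreover,
\begin{enumerate}[\upshape(i)]
\item $\lambda\Psi(\lambda)$ is increasing, and $2\lambda P<c(P)$;
\item $\lambda P\le\min\{\frac12,\frac{\pi^2}{12\lambda}\}$;
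\item $\lambda c(P)\ge\frac43$ for $\lambda\ge\frac53$;
\item $\Delta$ is nonincreasing in $P$, and $\Delta(P)<0.0513$ for $\lambda\le9$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jacobi's triple product identity,
\[
e^{W_\lambda(y)}=\prod_{m\ge1}(1-e^{-2\lambda m})
\big(1+e^{-2\lambda(m-\frac12+y)}\big)\big(1+e^{-2\lambda(m-\frac12-y)}\big).
\]
Take logarithms, integrate, and use
$\int_0^\infty\log(1+e^{-2\lambda x})\dd x=\frac{\pi^2}{24\lambda}$. This gives the first
formula in \eqref{eq:Psi}, and differentiation gives the second.

(i) The function
$\lambda\Psi(\lambda)=\frac{\pi^2}{12}-\sum_{n\ge1}\frac{\lambda}{n(e^{2\lambda n}-1)}$
has a positive derivative. Thus $\lambda P<\Psi(\lambda)$, that is, $2\lambda P<c(P)$.

(ii) The second bound is clear from \eqref{eq:Psi}. For the first, write
$\lambda P=\int_0^\infty\phi-\sum_{m\ge1}\phi(m)$ with
$\phi(x)=2\lambda x/(e^{2\lambda x}-1)$. As $\phi$ is convex, the trapezoidal rule bounds
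this by $\frac12\phi(0)=\frac12$.

(iii) We have $\lambda c(P)=\lambda^2P+\lambda\Psi(\lambda)$. Both terms increase for
$\lambda\ge1$, the first because $x^2/(e^x-1)$ decreases for $x\ge2$. At
$\lambda=\frac53$ they exceed $0.60$ and $0.75$ respectively.

(iv) Let $P'>P$ and add an independent Gaussian of variance $P'-P$ to the input. The
entropy power inequality \cite{Sha48,Sta59} gives
$e^{2c(P')}\ge e^{2c(P)}+2\pi e(P'-P)$. Hence the ratio
$e^{-2\Delta(P)}=e^{2c(P)}/(2\pi e(P+\frac1{12}))$, which is at most $1$, is
nondecreasing. At $\lambda=9$ both series in \eqref{eq:Psi} are smaller than $10^{-6}$ in
absolute value, so there
\[
\Delta(P)\le\frac12\log\frac{\pi e}6+\frac12\log\Big(1+\frac{\pi^2}{81}\Big)
-\frac{\pi^2}{54}+2\cdot10^{-6}=0.05120\ldots\qedhere
\]
\end{proof}

\subsection{Consequences of the main theorem}

Since $\Psi$ is convex, $c(P)=\min_{\mu>0}\{\mu P+\Psi(\mu)\}$. As
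$C_P(N_*)=c(P/(12\sigma^2))$, Theorem~\ref{thm:main} and \eqref{eq:Psi} give
\eqref{eq:sandwich}. The series in \eqref{eq:sandwich} is negative, and it is negligible
as $P\to0$. Dropping it and minimizing, we obtain a simple bound.

\begin{corollary}\label{cor:sqrt}
For every symmetric log-concave noise $N$ of variance $\sigma^2$ and every $P>0$,
\[
C_P(N)<\frac{\pi}{6}\sqrt{\frac{P}{\sigma^2}} .
\]
The constant $\pi/6$ is optimal, as uniform noise shows when $P\to0$.
\end{corollary}

We also obtain the exact form of \eqref{eq:MNT}. The largest possible advantage of a
symmetric log-concave noise over Gaussian noise is
$\frac12\log\frac{\pi e}6-\Delta(P/(12\sigma^2))$. It grows with $P$ from $0$ to
$\frac12\log\frac{\pi e}6$.

Finally, the variance may be replaced by any smaller moment.

\begin{corollary}\label{cor:moments}
Let $p\in(0,2]$ and $P>0$. Among symmetric log-concave noises with a given value of
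$\E|N|^p$, the capacity $C_P(N)$ is maximized exactly by the uniform noise.
\end{corollary}

\begin{proof}
By Khinchin's theorem on unimodal laws, $N$ is distributed as $RU$ with $R\ge0$
independent of $U$. Hence $\|N\|_2/\|N\|_p\ge\|U\|_2/\|U\|_p$, so the uniform noise has
the least variance for a given $p$-th moment. Apply Theorem~\ref{thm:main} and the
monotonicity of $c$.
\end{proof}

\section{Two upper bounds on capacity}\label{sec:dual}

In this section $N$ is symmetric and log-concave with variance $\frac1{12}$. We use the
standard duality method (see, e.g., \cite{LM03}): for every positive integrable function
$q$,
\begin{equation}\label{eq:dual}
I(X;X+N)\le-\E\log q(X+N)+\log\int q-h(N).
\end{equation}
A Gaussian $q$ gives Shannon's bound, which in our notation is
\begin{equation}\label{eq:shannon}
C_P(N)\le c(P)+\Delta(P)-h(N).
\end{equation}

\subsection{A bound for high power}

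For $w>0$ define
\[
T_w(y)=\E(N-y)_+-\E(wU-y)_+,\qquad
\zeta_w=\frac2w\,\sup_{y\in\R}\,\sum_{k\in\Z}T_w(y+kw).
\]
The function $T_w$ is even and decays exponentially.

\begin{proposition}\label{prop:high}
For all $P,w>0$,
\[
C_P(N)\le c(P)+(w^{-2}-1)\lambda P+\lambda\zeta_w+\log w-h(N).
\]
\end{proposition}

\begin{proof}
Let $W(y)=W_\lambda(y/w)$ and $q=e^{-W}$, so that $\int q=w$. The function $W''$ is
nonnegative and $w$-periodic, with integral $2\lambda/w$ over a period. Since $N$ and
$wU$ have equal means, Taylor's formula gives
\[
\E W(x+N)-\E W(x+wU)=\int W''(x+y)T_w(y)\dd y\le\lambda\zeta_w .
\]
By \eqref{eq:W}, $\E W(x+wU)=\lambda x^2/w^2+\Psi(\lambda)$. Now apply \eqref{eq:dual}.
\end{proof}

\subsection{A bound for low power}

Let $\cE$ be the set of probability densities of variance $\frac1{12}$ of the form
\begin{equation}\label{eq:simple}
f(y)=Me^{-\gamma(|y|-a)_+}\1_{\{|y|\le b\}},\qquad \gamma\ge0,\quad 0\le a\le b\le\infty .
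\end{equation}
Suppose that $N$ has such a density and is not uniform, so that $\gamma>0$ and $a<b$.
Comparing the variance of $N$ with those of $U/M$ and $2bU$, we see that $M>1$ and
$b>\frac12$. Put
\[
t=\gamma(b-a)\in(0,\infty],\qquad \rho=e^{-t}.
\]
Thus $M\rho$ is the size of the jump of $f$ at $\pm b$. To bound the capacity at low
power we multiply the untruncated noise density by a rescaled copy of an optimal output
density for uniform noise. This smooths out the two jumps.

\begin{proposition}\label{prop:low}
If $\lambda\ge\frac53$, then $C_P(N)\le M\sqrt\rho\,c(P)+\gamma MP$. In particular,
$C_P(N)<c(P)$ whenever $\lambda\ge\frac53$ and
\begin{equation}\label{eq:crit}
M\sqrt\rho+\frac{\gamma M}{2\lambda}\le1 .
\end{equation}
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lm:uniform}(i). Let
$\tilde f(y)=Me^{-\gamma(|y|-a)_+}$ for all $y\in\R$, and let $\beta=2\lambda\sqrt\rho$.
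The function $x\mapsto-\E\log\tilde f(x+N)$ is even, with second derivative
$\gamma(f(a-x)+f(a+x))\le2\gamma M$. Therefore
\begin{equation}\label{eq:kinks}
-\E\log\tilde f(x+N)\le h(N)+\gamma Mx^2 .
\end{equation}

Suppose first that $\gamma>\frac34\beta$, which includes the case $b=\infty$. Take
$q=\tilde f$ in \eqref{eq:dual}. By Lemma~\ref{lm:uniform}(iii),
\[
\log\int\tilde f\le\frac{2M\rho}{\gamma}\le\frac{4M\sqrt\rho}{3\lambda}\le M\sqrt\rho\,c(P),
\]
and the claim follows from \eqref{eq:kinks}.

Now let $\gamma\le\frac34\beta$. Put $w=2b$ and $\Lambda=\beta b=\lambda w\sqrt\rho$. We
check that
\begin{equation}\label{eq:Lambda}
1\le\Lambda\le\lambda .
\end{equation}
Jensen's inequality gives $1=\int f\ge wM\sqrt\rho$, hence the upper bound. If
$t\ge\frac34$, then $\Lambda\ge\frac43\gamma b\ge\frac43t\ge1$. Otherwise
$\Lambda\ge\frac53e^{-3/8}>1$.

Let $W(y)=W_\Lambda(y/w)$, $p=e^{-W}$ and $q=\tilde fp$. The integral of $W''\ge0$ over
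any interval of length $w$ equals $\beta$, and $f\le M\1_{[-b,b]}$. So the even function
$x\mapsto\E W(x+N)$ has second derivative at most $M\beta$. Together with
\eqref{eq:dual} and \eqref{eq:kinks}, this gives
\begin{equation}\label{eq:low1}
C_P(N)\le\gamma MP+M\sqrt\rho\,\lambda P+B,\qquad B=\E W(N)+\int q-1 .
\end{equation}

For $|y|\le b$ let $\tau=b-|y|$. Then $f(y)\le M\rho e^{\gamma\tau}$, while
$\tilde f(y+kw)\le M\rho e^{-\gamma\tau}$ for integers $k\ne0$. Since
$\sum_kp(y+kw)=1$ and $W-1+p\ge0$, we get
\begin{equation}\label{eq:low2}
B\le M\rho\int_{-b}^b\big[e^{\gamma\tau}(W-1+p)+e^{-\gamma\tau}(1-p)\big]\dd y .
\end{equation}
We claim that the integrand is at most $W$. For this it suffices that
$W-1+p\le e^{-\gamma\tau}(1-p)$. Write $p=1/(1+\xi)$. The inequality
$\log(1+\xi)\le\frac{\xi(2+\xi)}{2(1+\xi)}$ gives $W-1+p\le\frac\xi2(1-p)$, so we only
need $e^{\gamma\tau}\xi\le2$. As $\beta|y|=\Lambda-\beta\tau$,
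\[
\xi=\sum_{m\ge1}e^{-\Lambda m^2}\big(e^{m\beta|y|}+e^{-m\beta|y|}\big)
\le\big(e^{-\beta\tau}+e^{-\Lambda}\big)\sum_{m\ge1}e^{-\Lambda m(m-1)}
\le\frac{e^{-\beta\tau}+e^{-\Lambda}}{1-e^{-2}} .
\]
By convexity in $\beta\tau\in[0,\Lambda]$ and by \eqref{eq:Lambda},
\[
e^{\gamma\tau}\xi\le\frac{e^{-\beta\tau/4}+e^{3\beta\tau/4-\Lambda}}{1-e^{-2}}
\le\frac{\max\{1+e^{-1},\,2e^{-1/4}\}}{1-e^{-2}}<2 .
\]
This proves the claim. From \eqref{eq:low2}, \eqref{eq:Lambda} and
Lemma~\ref{lm:uniform}(i) we conclude that
\[
B\le M\rho w\Psi(\Lambda)\le M\rho w\,\frac{\lambda}{\Lambda}\Psi(\lambda)
=M\sqrt\rho\,\Psi(\lambda).
\]
Inserting this in \eqref{eq:low1} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The core of the proof is the following special case.

\begin{proposition}\label{prop:simple}
If $N$ has a non-uniform density in $\cE$, then $C_P(N)<c(P)$ for every $P>0$.
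\end{proposition}

\subsection*{Reduction}

We first deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:simple}. We follow
\cite{FG06,MNT21}, adding a penalty term to obtain the equality case. Fix $P$, and write
$C_P(f)$ for the capacity when the noise has density $f$. Let $\cF$ be the set of
symmetric log-concave densities of variance $\frac1{12}$, with the $L^1$ metric, and let
$\cF_L$ consist of those supported in $[-L,L]$, where $L\ge\frac12$.

\subsubsection*{Compactness and continuity}
It is standard that the members of $\cF$ are bounded by a common exponentially decaying
function. By Helly's theorem and dominated convergence, $\cF$ and $\cF_L$ are compact.
The set $\cE$ is closed, since the parameters in \eqref{eq:simple} converge in
$[0,\infty]$ along a subsequence, and $\gamma\to\infty$ produces the uniform density.
Truncation and rescaling show that $\bigcup_L\cF_L$ is dense in $\cF$.

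Let $p_1,p_2$ be the output densities for an input of power at most $P$ and noises
$f_1,f_2\in\cF$. They are bounded by an absolute constant, and
$\|p_1-p_2\|_1\le\|f_1-f_2\|_1$. The function $x\log x$ is $\frac12$-H\"older on bounded
intervals. So for an absolute constant $C$ and every $R>0$, the Cauchy--Schwarz
inequality on $\{|y|\le R\}$ and on $\{|y|>R\}$ gives
\[
|h(p_1)-h(p_2)|\le C\int|p_1-p_2|^{1/2}
\le C\sqrt{2R\|f_1-f_2\|_1}+2C\sqrt{(P+\tfrac1{12})/R}.
\]
This applies also to the input $X=0$. Thus $C_P$ is continuous on $\cF$. It is also a
convex function of the noise density, because mutual information is convex in the channel
(see \cite{MNT21}).

\subsubsection*{Degrees of freedom}
We show that every $f=e^{-V}\in\cF_L\setminus\cE$ is the midpoint of two distinct
elements of $\cF_L$. Since $f\notin\cE$, there are points of differentiability
$0<x_1<x_2$ of $V$ with $0<V'(x_1)<V'(x_2)$. Let $V_i$ be the even function on the
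support of $f$ with $V_i(0)=0$ and $V_i'(y)=\min\{V'(y),V'(x_i)\}$ for $y>0$. The
functions $1,V_1,V_2$ are bounded and linearly independent. Hence a nonzero linear
combination $g$ of them satisfies $\int fg=\int y^2fg=0$. In the sense of measures,
$|g''|$ is at most a constant multiple of $V''$. For small $\eta>0$, therefore,
\[
\big(V-\log(1\pm\eta g)\big)''\ge V''-2\eta|g''|\ge0 ,
\]
and both $f(1+\eta g)$ and $f(1-\eta g)$ belong to $\cF_L$.

\subsubsection*{The penalty}
Let $u$ be the density of $U$, and fix $\delta>0$. By Proposition~\ref{prop:simple} and
the compactness of $\cE$, there is an $\varepsilon>0$ such that the continuous convex
functional
\[
\Phi(f)=C_P(f)+\varepsilon\big(\|f-u\|_1-\delta\big)_+
\]
is at most $c(P)$ on $\cE$. Among the maximizers of $\Phi$ on $\cF_L$, choose one of
largest $L^2$ norm. It is not the midpoint of two distinct elements of $\cF_L$, since
both would be maximizers and one would have a larger norm. So it lies in $\cE$. Hence
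$\Phi\le c(P)$ on every $\cF_L$, and by density on $\cF$. For $f\ne u$, choosing
$\delta<\|f-u\|_1$ gives $C_P(f)<c(P)$. This proves Theorem~\ref{thm:main}, given
Proposition~\ref{prop:simple}.

\subsection*{Elementary inequalities}

From now on $N$ has a non-uniform density of the form \eqref{eq:simple}. It is determined
by $t$ and by $r=\Pp(|N|>a)\in(0,1]$. Put
\[
d=1-\rho,\qquad \alpha=1-\frac{t}{e^t-1},\qquad \Gamma=\frac\alpha d-\frac12,\qquad
Y=\frac3{d^3}\int_0^tx^2e^{-x}\dd x,
\]
with the limiting values when $t=\infty$. These four quantities depend on $t$ only. We
have $\alpha=\sum_{n\ge1}\frac{d^n}{n(n+1)}$, so $\alpha$ increases with $t$, and
$0<\Gamma=\sum_{n\ge1}\frac{d^n}{(n+1)(n+2)}\le\frac d2$.

Note that $\gamma=2Md/r$. With probability $1-r$, the variable $M|N|$ is uniform on
$[0,\frac{1-r}2]$. With probability $r$ it equals $\frac{1-r}2+\frac r{2d}\xi$, where
$\xi$ has density $e^{-x}/d$ on $[0,t]$ and mean $\alpha$. Writing $A=r\alpha$ and
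$K=M^2-1=12\,\E(MN)^2-1$, we obtain
\begin{equation}\label{eq:hK}
h(N)=A-\log M,\qquad K=6r^2(1-r)\Gamma+r^3(Y-1).
\end{equation}
When $M\sqrt\rho<1$, condition \eqref{eq:crit} says that $\lambda\ge\lambda_*$, where
\begin{equation}\label{eq:lambdastar}
\lambda_*=\frac{\gamma M}{2(1-M\sqrt\rho)}=\frac{dM^2}{r(1-M\sqrt\rho)} .
\end{equation}
Parts (ii) and (iii) of the next lemma refine the cubic estimate behind the two-point
inequality of \cite{MNT21}.

\begin{lemma}\label{lm:elem}
For every $t\in(0,\infty]$,
\begin{enumerate}[\upshape(i)]
\item $\sqrt\rho\le(2-\alpha)/(2+\alpha)$;
\item $6\Gamma\le2\alpha+\alpha^2$;
\item $Y\le1+1.5\alpha+1.2\alpha^2+2.3\alpha^3$;
\item $\sqrt{\rho Y}+dY/9\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume $t<\infty$.

(i) From $t\ge2\tanh\frac t2$ we get $\alpha\le\tanh\frac t2\le2\tanh\frac t4$, which is
the claim.

(ii) We have
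\[
(e^t-1)^2(2\alpha+\alpha^2-6\Gamma)=(2t-6)e^t+6+4t+t^2=\sum_{n\ge4}(2n-6)\frac{t^n}{n!}.
\]

(iii) Note that $(e^t-1)^3Y=3e^{2t}(2e^t-t^2-2t-2)$. The right side minus the left side,
multiplied by $10(e^t-1)^3$, equals
\[
(30t^2-48t-120)e^{2t}+(81t^2+216t+180)e^t-(23t^3+81t^2+108t+60).
\]
Its derivatives at $0$ of orders $0$ to $3$ vanish. The derivative of order $n\ge4$ is
\[
2^n\big(\tfrac{15}2n(n-1)-24n-120\big)+81n(n-1)+216n+180 .
\]
This equals $0,0,1410$ for $n=4,5,6$, and for $n\ge7$ the bracket is positive.

(iv) By the AM--GM inequality, $2\sqrt{\rho Y}\le\frac2{2+d}+\frac{2+d}2\rho Y$. It is
therefore enough to prove that $(36+8d-23d^2-9d^3)Y\le36(1+d)$. The right side minus the
left side, multiplied by $\frac13e^t(e^t-1)^3$, equals
\begin{align*}
F(t)={}&(12t^2+24t-190)e^{3t}+(65t^2+130t+338)e^{2t}\\
&-(50t^2+100t+178)e^t+9t^2+18t+30 .
\end{align*}
We have $F(0)=F'(0)=F''(0)=0$, and for $n\ge3$,
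\begin{align*}
F^{(n)}(0)={}&3^n\big(\tfrac43n(n-1)+8n-190\big)\\
&+2^n\big(\tfrac{65}4n(n-1)+65n+338\big)-(50n^2+50n+178).
\end{align*}
For $n=3,\dots,9$ the values are $0$, $8$, $-32$, $1156$, $15300$, $112032$, $633912$.
For $n\ge10$ the first term is positive and the second exceeds the third. Hence
$F(t)\ge t^4(\frac13-\frac4{15}t+\frac{289}{180}t^2)\ge0$.
\end{proof}

Combining \eqref{eq:hK} with (ii) and (iii) gives
\begin{equation}\label{eq:K}
K\le r^2(1-r)(2\alpha+\alpha^2)+r^3(1.5\alpha+1.2\alpha^2+2.3\alpha^3).
\end{equation}

For densities that are nearly flat we need to bound the entropy from below by the excess
length of the support.

\begin{lemma}\label{lm:width}
If $\rho\ge\frac12$ and $w=2b$, then $w\le2/\sqrt3$ and $h(N)>0.648\,(w-1)$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $|N|/b$ on $[0,1]$, so that $3\int z^2p=w^{-2}$. As $p$ is
nonincreasing and $p(1)\ge\frac12p(0)$, it is a mixture of the densities
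$(1+\1_{[0,x]})/(1+x)$, $x\in[0,1]$. These have second moments
$\frac13(1-x+x^2)\ge\frac14$. Thus $w\le2/\sqrt3$.

Put $z_0=a/b$, $V(z)=t(z-z_0)_+/(1-z_0)$ and $\ell(s)=\log\int_0^1e^{-sV}$. Then
$p=e^{-V-\ell(1)}$. Under the density proportional to $e^{-sV}$, $s\ge0$, the law of $V$
consists of a possible atom at $0$ and a nonincreasing density on $(0,\infty)$. It is
therefore the law of a product $R\,\Theta$, where $R\ge0$ and $\Theta$ is independent of
$R$ and uniform on $[0,1]$. Its third central moment is
$-\ell'''(s)=\frac14\E[R(R-\E R)^2]\ge0$. So $\ell'$ is concave,
$\ell(1)\ge\frac12(\ell'(0)+\ell'(1))$, and
\[
\log w-h(N)=\int p\log p=\ell'(1)-\ell(1)\le\frac{\ell'(1)-\ell'(0)}2=\frac12\int(1-p)V .
\]
By Hoeffding's covariance identity for the uniform distribution on $[0,1]$,
\begin{align*}
\int(1-p)V&=\iint\big(\min\{z,x\}-zx\big)\,|p'(z)|\,V'(x)\dd x\dd z\\
&=\frac t2\int_{z_0}^1|p'(z)|\,\frac{(1-z)(z-z_0^2)}{1-z_0}\dd z .
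\end{align*}
For $z\in[z_0,1]$ we have $z_0(z-z_0)\le z^2(1-z_0)$, that is,
$z-z_0^2\le(1-z_0)z(1+z)$. So the last expression is at most
\[
\frac t2\int|p'(z)|(z-z^3)\dd z=\frac t2\int p(z)(1-3z^2)\dd z=\frac t2(1-w^{-2}).
\]
As $t\le\log2$, it remains to show that
\[
\phi(w)=\log w-\tfrac{\log2}4(1-w^{-2})-0.648\,(w-1)
\]
is positive on $(1,2/\sqrt3]$. We have $\phi(1)=0$ and $\phi'(1)>0.005$. The function
$\phi$ is first convex and then concave, and
$\phi(2/\sqrt3)>0.14384-0.04333-0.10025>0$. The claim follows.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:simple}}

Let $S(y)=\Pp(N>y)$. This function is convex on $[0,\infty)$, and
\begin{equation}\label{eq:S}
S(y)=\frac{f(y)-M\rho}\gamma\qquad\text{for } a\le y<b .
\end{equation}
We distinguish three cases. In each of them, Proposition~\ref{prop:low} handles all
$\lambda$ above a threshold, and another bound handles all $\lambda$ below it.

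\bigskip
\noindent\underline{Case I: $\rho\ge\frac12$.}
Let $w=2b$. The convex function $S(y)-(\frac12-y)$ on $[0,\frac12]$ vanishes at $0$, has
slope $1-M<0$ there, and is positive at $\frac12$. So it has exactly one zero
$y_0\in(0,\frac12)$. Put $s=\frac12-y_0=S(y_0)$. We shall bound both $\lambda_*$ and
$\zeta_1$ in terms of $s$.

The average of $f$ over $[0,y_0]$ is $1$. By Jensen's inequality and the concavity of
$\log f$, this average is at least $\sqrt{Mf(y_0)}$. Thus $f(y_0)\le1/M<M$, so $y_0>a$,
and \eqref{eq:S} gives
\[
0<s\le\frac{1-M^2\rho}{\gamma M}.
\]
In particular $M\sqrt\rho<1$, and by \eqref{eq:lambdastar},
\begin{equation}\label{eq:caseI}
\lambda_*s\le\frac{1+M\sqrt\rho}2 .
\end{equation}
Also $\lambda_*\ge d/(1-\sqrt\rho)=1+\sqrt\rho>\frac53$. So Proposition~\ref{prop:low}
gives $C_P(N)<c(P)$ for $\lambda\ge\lambda_*$.

For $y\ge0$ we have $T_1(y)=\int_y^\infty\big(S(x)-(\frac12-x)_+\big)\dd x$. This
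function increases on $[0,y_0]$, decreases on $[y_0,b]$, and vanishes beyond $b$, where
$b<1$ by Lemma~\ref{lm:width}. Hence $\zeta_1\le2T_1(y_0)+2T_1(\frac12)$. Since $S$ is
convex, $S(b)=0$ and $S(\frac12)\le s-M\rho s$,
\[
T_1(y_0)\le\frac{s(b-y_0)}2-\frac{s^2}2=\frac{s(w-1)}4,\qquad
T_1(\tfrac12)\le\frac{s(1-M\rho)(w-1)}4 .
\]
By the AM--GM inequality, $(2-M\rho)(\sqrt\rho+M\rho)\le\frac14(2+\sqrt\rho)^2$. With
\eqref{eq:caseI} this yields
\[
\lambda_*\zeta_1\le\frac{(2-M\rho)(1+M\sqrt\rho)}4\,(w-1)
\le\frac{(2+\sqrt\rho)^2}{16\sqrt\rho}\,(w-1).
\]
The last fraction is largest at $\rho=\frac12$, where it equals $0.6477\ldots$ By
Lemma~\ref{lm:width}, $\lambda\zeta_1<h(N)$ for all $\lambda\le\lambda_*$. For these
$\lambda$, Proposition~\ref{prop:high} with period $1$ gives
$C_P(N)\le c(P)+\lambda\zeta_1-h(N)<c(P)$.

\bigskip
\noindent\underline{Case II: $\rho\le\frac12$ and $r\le\frac14$.}
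By \eqref{eq:K},
\[
K\le A\Big(2r-\frac{r^2}2+r\Big(1+\frac r5\Big)\alpha+2.3r^2\alpha^2\Big)
\le\frac{15+13\alpha}{32}A\le\frac78A .
\]
In particular $M^2\le\frac{39}{32}$. Using $M-1\le K/2$, $A\le\alpha/4$ and
Lemma~\ref{lm:elem}(i), we find
\[
\frac{(M-1)\sqrt\rho}{1-\sqrt\rho}\le\frac K2\cdot\frac{2-\alpha}{2\alpha}
\le\frac{(2-\alpha)(15+13\alpha)}{512}<\frac1{15}.
\]
Thus $1-M\sqrt\rho\ge\frac{14}{15}(1-\sqrt\rho)$. Since
$\frac{39}{32}\cdot\frac{15}{14}<1.31$, it follows that
\begin{equation}\label{eq:lambda1}
\lambda_*\le\lambda_1:=\frac{1.31(1+\sqrt\rho)}r .
\end{equation}
As $\lambda_1\ge5.24$, Proposition~\ref{prop:low} handles $\lambda\ge\lambda_1$.

For $\lambda\le\lambda_1$ we apply Proposition~\ref{prop:high} with $w=1/M$. By
\eqref{eq:hK} it reads
\begin{equation}\label{eq:caseII}
C_P(N)\le c(P)+K\lambda P+\lambda\zeta_w-A .
\end{equation}
The tails $S(y)$ and $\Pp(wU>y)$ agree on $[0,a]$. At $y=a+x/\gamma$ with $x\ge0$ they
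equal $\frac M\gamma(e^{-x}-\rho)_+$ and $\frac M\gamma(d-x)_+$ respectively, and the
first is the larger. So $T_w$ is nonnegative and nonincreasing on $[0,\infty)$. Moreover,
\begin{align*}
T_w(0)&=\frac M{\gamma^2}\,d^2\Gamma=\frac{r^2\Gamma}{4M},\\
T_w(0)-T_w\Big(\frac w2\Big)&=\frac M{\gamma^2}\int_0^d(e^{-x}-1+x)\dd x
\ge\frac M{\gamma^2}\cdot\frac{d^3}8\ge\frac{T_w(0)}4,
\end{align*}
where the last step uses $\Gamma\le d/2$. For $y\ge w/2$ and $z\ge0$ we have
$S(y+z)\le e^{-\gamma z}S(y)$, and hence $T_w(y+z)\le e^{-\gamma z}T_w(y)$. Here
$\gamma w/2=d/r\ge2$. The points of any coset $y+w\Z$, ordered by absolute value, have
absolute values at least $0,\frac w2,w,\frac{3w}2,\dots$ Therefore
\[
\zeta_w\le2MT_w(0)\Big(1+\frac{3/4}{1-e^{-2}}\Big)\le0.934\,r^2\Gamma .
\]
Parts (i) and (ii) of Lemma~\ref{lm:elem} give $(1+\sqrt\rho)\Gamma\le\frac23\alpha$, so
$\lambda_1\zeta_w\le0.82A$. By Lemma~\ref{lm:uniform}(ii),
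\[
\frac{K\lambda P+\lambda\zeta_w}A
\le\frac78\min\Big\{\frac12,\frac{\pi^2}{12\lambda}\Big\}+0.82\,\frac\lambda{\lambda_1}.
\]
The right side is increasing on $(0,\pi^2/6]$ and convex on $[\pi^2/6,\lambda_1]$. Since
$\lambda_1\ge5.24$, it is less than $0.70$ at $\pi^2/6$ and less than $0.96$ at
$\lambda_1$. Thus \eqref{eq:caseII} gives $C_P(N)<c(P)$.

\bigskip
\noindent\underline{Case III: $\rho\le\frac12$ and $r\ge\frac14$.}
Here the threshold is $9$. We first verify \eqref{eq:crit} for $\lambda\ge9$, that is,
\begin{equation}\label{eq:nine}
M\sqrt\rho+\frac{dM^2}{9r}\le1 .
\end{equation}
Fix $t$ and regard $M$ as a function of $r$. Let $G(z)=-\frac1d\log(1-dz)-z$ for
$0\le z<1$, and $G(z)=0$ for $z<0$. This is a nonnegative convex function. By
\eqref{eq:S}, the value that $MN$ exceeds with probability $v\in(0,\frac12)$ is
\[
Q_r(v)=\frac12-v+\frac r2\,G\Big(1-\frac{2v}r\Big).
\]
It is nonnegative and convex in $r$, the last term being a perspective of a convex
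function. Since $M^2=12\,\E(MN)^2=24\int_0^{1/2}Q_r^2$, Minkowski's inequality shows that
$M$ is convex in $r$. So is $M^2/r$, because $x^2/r$ is jointly convex and increases in
$x\ge0$. It thus suffices to check \eqref{eq:nine} at $r=\frac14$ and $r=1$. At
$r=\frac14$ it follows from \eqref{eq:lambda1}, as $5.24\,(1+2^{-1/2})<9$. At $r=1$ we
have $M^2=Y$, and \eqref{eq:nine} is Lemma~\ref{lm:elem}(iv). Hence
Proposition~\ref{prop:low} handles $\lambda\ge9$.

For $\lambda\le9$, by \eqref{eq:shannon} and Lemma~\ref{lm:uniform}(iv), it is enough to
show that $h(N)>0.0513$. Since $t\ge\log2$, we have $\alpha\ge1-\log2>0.3068$, and so
$A>0.0767$.

Suppose that $A\le\frac14$. By \eqref{eq:K},
\[
\frac K{A^2}\le\max\Big\{1+\frac2\alpha,\ \frac{1.5}\alpha+1.2+2.3\alpha\Big\}\le7.52 .
\]
Thus $h(N)\ge A-\frac12\log(1+7.52A^2)$. On $[0.0767,\frac14]$ this function first
increases and then decreases, and it exceeds $0.055$ at both endpoints.

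Suppose that $A\ge\frac14$. Since $2r-r^2/2\le1.5$ and $1+r/5\le1.2$, inequality
\eqref{eq:K} gives $K\le1.5A+1.2A^2+2.3A^3$. Thus
\[
h(N)\ge A-\tfrac12\log(1+1.5A+1.2A^2+2.3A^3).
\]
The derivative of the right side has the sign of $0.5+0.6A-(4.5A^2-4.6A^3)$. This is
positive, because $0.5+0.6A\ge0.65$ while $4.5A^2-4.6A^3<0.64$ for all $A\ge0$. At
$A=\frac14$ the right side equals $0.0519\ldots$

This completes the proof of Proposition~\ref{prop:simple}, and with it the proof of
Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} compares two suprema over inputs. We do not know whether the
comparison holds for each input separately.

\vspace{.2cm}
\noindent\textbf{Question.} With $N$ and $N_*$ as in Theorem~\ref{thm:main}, is
$I(X;X+N)\le I(X;X+N_*)$ for every input $X$?
\vspace{.2cm}

A positive answer would extend Theorem~\ref{thm:main} to all input constraints, including
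peak constraints. Our two upper bounds rely on the cost being quadratic.

Symmetry cannot be dropped from Theorem~\ref{thm:main}. The one-sided exponential
distribution has smaller entropy than the uniform one of the same variance, and hence a
larger capacity for large $P$. By \cite{MNR23} it minimizes entropy among all log-concave
distributions of given variance. It is natural to ask whether it is the best log-concave
noise at every power.

Finally, one may ask for the best symmetric log-concave noise in $\R^n$ with identity
covariance. If the uniform distribution on a cube were the answer, then letting
$P\to\infty$ would show that it minimizes entropy in this class. That is the entropic
form of the strong slicing conjecture for symmetric bodies. A proof of its non-symmetric
counterpart has been announced in \cite{OAI26}, but the symmetric conjecture remains open
(see \cite{KM26}), and our one-dimensional arguments do not address it.

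\begin{thebibliography}{99}

\bibitem{FG06}
M.~Fradelizi and O.~Gu\'edon,
A generalized localization theorem and geometric inequalities for convex bodies,
\emph{Adv. Math.} 204 (2006), 509--529.

\bibitem{Iha78}
S.~Ihara,
On the capacity of channels with additive non-Gaussian noise,
\emph{Inform. and Control} 37 (1978), 34--39.

\bibitem{KM26}
C.~Kipp and E.~Milman,
A simple proof of the Slicing Theorem via Gaussian transport,
arXiv:2611.41211 (2026).

\bibitem{LM03}
A.~Lapidoth and S.~M.~Moser,
Capacity bounds via duality with applications to multiple-antenna systems on flat-fading
channels,
\emph{IEEE Trans. Inform. Theory} 49 (2003), 2426--2467.

\bibitem{MNT21}
M.~Madiman, P.~Nayar and T.~Tkocz,
Sharp moment-entropy inequalities and capacity bounds for symmetric log-concave
distributions,
\emph{IEEE Trans. Inform. Theory} 67 (2021), 81--94; arXiv:1811.00345.

\bibitem{MK18}
A.~Marsiglietti and V.~Kostina,
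A lower bound on the differential entropy of log-concave random vectors with
applications,
\emph{Entropy} 20 (2018), 185.

\bibitem{MNR23}
J.~Melbourne, P.~Nayar and C.~Roberto,
Minimum entropy of a log-concave variable for fixed variance,
arXiv:2309.01840 (2023).

\bibitem{OAI26}
OpenAI,
A sharp entropy bound and the simplex inequality for isotropic constants,
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Sha48}
C.~E.~Shannon,
A mathematical theory of communication,
\emph{Bell System Tech. J.} 27 (1948), 379--423, 623--656.

\bibitem{Sta59}
A.~J.~Stam,
Some inequalities satisfied by the quantities of information of Fisher and Shannon,
\emph{Inform. and Control} 2 (1959), 101--112.

\bibitem{Zha26}
Y.~Zhang,
Capacity of uniform noise channels under average input power constraints,
arXiv:2607.14352 (2026).

\end{thebibliography}

\end{document}
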